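\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\SW}{\underline{\mathsf{W}}_p}
\newcommand{\MSW}{\overline{\mathsf{W}}_p}
\newcommand{\B}{\mathsf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rem}{\mathsf{r}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dconv}{\stackrel{d}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp conditions for inference with sliced optimal transport]{Necessary and sufficient conditions for\\ statistical inference with sliced optimal transport}
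\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sliced Wasserstein distances compare multivariate distributions through their one-dimensional projections. For orders $p>1$, central limit theorems (CLTs) centered at the population value have required compact supports or regular projected densities. This work determines when such a CLT holds. For every $p\ge1$ and every pair of distributions with finite $p$th moments, we give an explicit necessary and sufficient condition for the plug-in estimator to be asymptotically normal and uniformly integrable. The condition also implies efficiency and bootstrap consistency. We further show that: (i) for $p>1$, moments of order $2p+\epsilon$ and one connected support suffice, whereas moments of order $2p$ do not, even for smooth positive densities; (ii) the max-sliced distance has a limit distribution for arbitrary measures under a tail condition that cannot be weakened; and (iii) under the null, the average-sliced distance has a limit at rate $\sqrt n$ exactly when a sliced Bobkov--Ledoux functional is finite.
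\end{abstract}

\maketitle

\section{Introduction}

Optimal transport (OT) measures the discrepancy between probability measures $\mu,\nu$ on $\R^d$ through the $p$-Wasserstein distance
\[
\Wp(\mu,\nu):=\Big[\inf_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^p\,d\pi(x,y)\Big]^{1/p},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. This quantity is hard to estimate when $d$ is large. Slicing \cite{RPDB} avoids the difficulty by averaging or maximizing over one-dimensional projections, which yields the distances $\SW$ and $\MSW$.

Goldfeld, Kato, Rioux, and Sadhu \cite[Theorem 1]{GKRS} proved that the plug-in estimator of $\SW^p(\mu,\nu)$, $p>1$, is asymptotically normal and efficient, and that the bootstrap is consistent. They assume compact supports, and that each sampled measure has a density and a convex support. Later work relaxed these hypotheses.\footnote{Earlier results are reviewed in Sections \ref{sec:avg} and \ref{sec:max}. Theorem numbers in \cite{GKRS} refer to the 2022 preprint.} In particular, unbounded supports are allowed in \cite{RBL}, at the price of regularity conditions on the projected densities that serve to control the bias. On the line, the fluctuations about the \emph{mean} are Gaussian under moments of order $2p$ and a connected support \cite{dBGL}, and one may hope that the same holds with population centering. We show that it does not, and we find the exact condition.

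\begin{itemize}
\item \textbf{Average-sliced $\Wp$ (Section \ref{sec:avg}):} An explicit integral $\B_n$ of the projected distribution functions governs the bias. With no hypothesis beyond $p$th moments, the uniformly integrable CLT holds if and only if $\B_n\to0$ and the influence functions are square integrable (Theorem \ref{thm:main}). If $\nu$ has a moment of order $2p$, the ordinary CLT holds if and only if $\mu$ has one too and $\B_n\to0$ (Theorem \ref{thm:2p}). Under a slightly stronger, and optimal, tail condition, the only obstruction for $p>1$ is a common jump of the projected quantile functions (Corollary \ref{cor:tail} and Proposition \ref{prop:sharp}). We also characterize the existence of a $\sqrt n$-limit under the null (Theorem \ref{thm:null}), a case left open in \cite{GKRS}.
\item \textbf{Max-sliced $\Wp$ (Section \ref{sec:max}):} We obtain the limit distribution for all $p\ge1$ under an optimal tail condition and no other assumption (Theorem \ref{thm:max}).
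\end{itemize}

Our proofs do not use convergence of OT potentials. We write $\Wp^p$ on the line as a double integral of a piecewise linear convex function of $F_\mu(s)-F_\nu(t)$. The estimation error is then exactly a sample mean plus a \emph{nonnegative} remainder, and the expected remainder can be bounded from both sides by estimates for binomial variables. This extends to all $p$ the $L^1$ approach used for $p=1$ in \cite{dBGM,GKRS,XH}.

Section \ref{sec:background} fixes notation and gives the expansion. Sections \ref{sec:avg} and \ref{sec:max} contain the results, and Section \ref{sec:conclusion} lists what remains open. All proofs are in Appendices \ref{app:A}--\ref{app:C}.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}
Fix $d\ge1$ and $1\le p<\infty$. Constants implied by $\lesssim$ depend only on $p$ and $d$. We write $\sigma$ for the uniform distribution on $\sph$, $K_M=[-M,M]^2$, $\sign(0)=0$, and $\mu(f)=\int f\,d\mu$. Let $\cP_r$ be the set of probability measures on $\R^d$ with a finite $r$th moment, and define the Lorentz class
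\[
\cP_{2p,p}:=\Big\{\mu:\ \int_0^\infty r^{p-1}\sqrt{\mu(\|x\|>r)}\,dr<\infty\Big\}.
\]
Then $\cP_{2p+\epsilon}\subset\cP_{2p,p}\subset\cP_{2p}$ for all $\epsilon>0$. The law of $\theta^\top X$ for $X\sim\mu$ is $\mu^\theta$, and its distribution function is $F_\mu(\cdot\,;\theta)$.

Let $\hat\mu_n,\hat\nu_n$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. Let $\hat\mu_n^B,\hat\nu_n^B$ be obtained by resampling each of them independently, and let $\Prob^B$ denote probability given the data. A parameter $\tau\in\{0,1\}$ lets us treat two settings at once. In the \emph{one-sample} setting $\tau=0$ and $\nu_n=\nu_n^B=\nu$. In the \emph{two-sample} setting $\tau=1$, $\nu_n=\hat\nu_n$, and $\nu_n^B=\hat\nu_n^B$. Terms multiplied by $\tau=0$ are omitted.

\subsection{Sliced Wasserstein distances}
\begin{definition}[Sliced distances]
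For $\mu,\nu\in\cP_p$,
\[
\SW^p(\mu,\nu):=\int_{\sph}\Wp^p(\mu^\theta,\nu^\theta)\,d\sigma(\theta),\qquad
\MSW^p(\mu,\nu):=\max_{\theta\in\sph}\Wp^p(\mu^\theta,\nu^\theta).
\]
\end{definition}
For $d=1$ both equal $\Wp^p$, so our results include the unsliced distance on the line. We abbreviate $T=\SW^p(\mu,\nu)$, $T_n=\SW^p(\hat\mu_n,\nu_n)$, and $T_n^B=\SW^p(\hat\mu_n^B,\nu_n^B)$.

\subsection{An exact first-order expansion}
For $p>1$, let $\m$ be the measure $p(p-1)|s-t|^{p-2}\,ds\,dt$ on $\R^2$. For $p=1$, let $\m$ be twice the image of Lebesgue measure under $s\mapsto(s,s)$. In both cases $\m([a,b]^2)=2(b-a)^p$ and, for $x,y\ge0$,
\begin{equation}\label{eq:rect}
\m([-x,x]\times[-y,y])=2(x+y)^p-2|x-y|^p\lesssim(x\wedge y)(x\vee y)^{p-1}.
\end{equation}
Put $\Psi(s,t;a)=\frac12\big(|a|+\sign(t-s)\,a\big)$.

\begin{lemma}[Representation by distribution functions]\label{lem:rep}
For each Borel set $A\subset\R^2$ there is a cost $0\le c_A(a,b)\le|a-b|^p$ such that, for all $\mu,\nu\in\cP_p$ and $\theta\in\sph$,
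\[
\int_A\Psi\big(s,t;F_\mu(s;\theta)-F_\nu(t;\theta)\big)\,d\m=\min_{\pi\in\Pi(\mu^\theta,\nu^\theta)}\int c_A\,d\pi .
\]
Moreover, $c_{\R^2}(a,b)=|a-b|^p$, and $c_A=0$ on $K_M$ whenever $A\cap K_M=\emptyset$.
\end{lemma}

This is a classical Hoeffding-type identity, cf.\ \cite{CSS}. For $A=\R^2$ and $p=1,2$ it appears in \cite[Theorems 2.9 and 2.11]{BL}, and \cite{VMK} uses it to compute sliced distances.

Let $\Lambda=\sigma\otimes\m$. We regard $F=F_\mu(s;\theta)$ and $G=F_\nu(t;\theta)$ as functions of $z=(\theta,s,t)$, and set
\[
\Delta=F-G,\qquad w=\min\{F,1-F,G,1-G\},\qquad \ell=\tfrac12\big(\sign\Delta+\sign(t-s)\big).
\]
The influence functions and the remainder are
\begin{gather*}
\varphi(x)=\int\ell\,\big(\ind\{\theta^\top x\le s\}-F\big)\,d\Lambda,\qquad
\psi(y)=-\int\ell\,\big(\ind\{\theta^\top y\le t\}-G\big)\,d\Lambda,\\
\rem(a,\xi)=\tfrac12\big(|a+\xi|-|a|-\sign(a)\,\xi\big)\ge0 .
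\end{gather*}
Let $\varphi^\star,\psi^\star$ be the integrals of the absolute values of the integrands defining $\varphi,\psi$.

\begin{lemma}[Expansion]\label{lem:exp}
Let $\mu,\nu\in\cP_p$. Then $\int w\,d\Lambda<\infty$, $\varphi^\star\in L^1(\mu)$, $\psi^\star\in L^1(\nu)$, and $\mu(\varphi)=\nu(\psi)=0$. If $\mu,\nu\in\cP_{2p}$, then $\varphi^\star\in L^2(\mu)$ and $\psi^\star\in L^2(\nu)$. For all $\mu',\nu'\in\cP_p$ with $\mu'(\varphi^\star)+\nu'(\psi^\star)<\infty$,
\begin{equation}\label{eq:exp}
\SW^p(\mu',\nu')-T=\mu'(\varphi)+\nu'(\psi)+\int\rem(\Delta,\Delta'-\Delta)\,d\Lambda,
\end{equation}
where $\Delta'=F_{\mu'}(s;\theta)-F_{\nu'}(t;\theta)$.
\end{lemma}

Finally, let $\Delta_n=F_{\hat\mu_n}(s;\theta)-F_{\nu_n}(t;\theta)$ and $\Z_n=\sqrt n(\Delta_n-\Delta)$. Half-spaces form a Vapnik--Chervonenkis class, so $\Z_n$ converges in distribution, for the uniform norm, to
\[
\Z(z)=\mathsf G_\mu(s,\theta)-\tau\,\mathsf G'_\nu(t,\theta).
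\]
Here $\mathsf G_\mu,\mathsf G_\nu'$ are independent $\mu$- and $\nu$-Brownian bridges indexed by half-spaces. Their paths are bounded and uniformly continuous for the $L^2(\mu)$ and $L^2(\nu)$ distances between indicators \cite{vdVW}.

\section{Average-sliced Wasserstein distances}\label{sec:avg}

\subsection{Literature review}
For $p>1$ and compact supports, limit theorems were obtained in \cite{GKRS,XNW} and refined in \cite{HMWM}. The theorem in \cite{MBW} assumes instead lower bounds on the projected densities. The closest work to ours is that of Rodr\'iguez-V\'itores, del Barrio, and Loubes \cite{RBL}. They prove a CLT centered at $\E T_n$ when $\mu,\nu\in\cP_{2p+\epsilon}$ and each sampled measure has a density and a support with connected interior and negligible boundary. Further conditions let them replace $\E T_n$ by $T$. On the line, these ask that the density-quantile function be positive, continuous, and monotone near the endpoints, and that a power of its reciprocal satisfy a weighted integrability condition \cite[Section 2.2]{survey}. Other sufficient conditions for $d=1$ are in \cite{BFK,dBGL}.

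For $p=1$, limit laws hold under $\cP_{2,1}$, and this condition is necessary when $\mu=\nu$ \cite{dBGM,XH}. Rates of convergence under moment assumptions are studied in \cite{SH,Tran}. In particular, Tran \cite{Tran} shows that the worst-case risk of $T_n$ over a class with bounded $2p$th moments is of order $\sqrt{(\log n)/n}$. We know of no earlier necessary and sufficient condition for the CLT with $p>1$, even for $d=1$.

\subsection{Statistical analysis}
\subsubsection{The characterization}
Define
\[
\B_n:=\int f_n\,d\Lambda,\qquad f_n:=\frac{\sqrt n\,w}{1+\sqrt{nw}+n|\Delta|},\qquad v^2:=\mu(\varphi^2)+\tau\,\nu(\psi^2).
\]
Roughly, $\B_n$ weighs the points $z$ at which $n$ observations cannot reveal the sign of $F-G$. As in \cite{GKRS}, efficiency is understood relative to the tangent space of bounded mean-zero scores.

\begin{theorem}[CLT, efficiency, and bootstrap consistency]\label{thm:main}
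Let $1\le p<\infty$ and $\mu,\nu\in\cP_p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sqrt n(T_n-T)$ is uniformly integrable and converges in distribution to a centered, possibly degenerate, normal law.
\item[(b)] $\B_n\to0$ and $v^2<\infty$.
\end{enumerate}
In that case the limit is $N(0,v^2)$, and $v^2$ is the semiparametric efficiency bound for estimating $T$. If also $v^2>0$, then
\[
\sup_{x\in\R}\Big|\Prob^B\big(\sqrt n(T_n^B-T_n)\le x\big)-\Prob\big(N(0,v^2)\le x\big)\Big|\stackrel{\Prob}{\to}0 .
\]
\end{theorem}

The remainder in \eqref{eq:exp} is nonnegative and its mean is the bias. The core of the proof is therefore the following two-sided estimate.

\begin{proposition}[Size of the bias]\label{prop:bias}
Let $\mu,\nu\in\cP_p$ and $b_n:=\sqrt n(\E T_n-T)$. For $4^k\le n<4^{k+1}$,
\[
0\le b_n\lesssim\B_n\lesssim2^{-k}\int w\,d\Lambda+\sum_{j=0}^k2^{j-k}b_{4^j}.
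\]
Hence $b_n\to0$ if and only if $\B_n\to0$, and $(b_n)$ is bounded if and only if $(\B_n)$ is.
\end{proposition}

\subsubsection{Moments of order $2p$}
Uniform integrability cannot be deleted from (a) in general; see Example \ref{ex:ui} in Appendix \ref{app:B}. It can be deleted when $\nu\in\cP_{2p}$. Let $\Lambda_M$ be the restriction of $\Lambda$ to $\sph\times K_M$, and set
\[
\mathcal N_M=\int\ell\,\Z\,d\Lambda_M,\qquad\mathcal R_M=\frac12\int_{\{\Delta=0\}}\big(|\Z|-\E|\Z|\big)\,d\Lambda_M .
\]

\begin{theorem}[Tightness and limit distributions]\label{thm:2p}
Let $\mu\in\cP_p$ and $\nu\in\cP_{2p}$.
\begin{enumerate}
\item[(i)] $\sqrt n(T_n-T)$ is tight if and only if $\mu\in\cP_{2p}$ and $\sup_n\B_n<\infty$.
\item[(ii)] $\sqrt n(T_n-T)$ converges in distribution to a centered normal law if and only if $\mu\in\cP_{2p}$ and $\B_n\to0$. All conclusions of Theorem \ref{thm:main} then hold.
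\item[(iii)] If $\mu\in\cP_{2p}$, then $\mathcal N_M$ and $\mathcal R_M$ have $L^2$ limits $\mathcal N\sim N(0,v^2)$ and $\mathcal R$ as $M\to\infty$, and $\sqrt n(T_n-\E T_n)\dconv\mathcal N+\mathcal R$.
\end{enumerate}
\end{theorem}

The additional ingredient is the Efron--Stein inequality, whose use in OT goes back to \cite{dBL}. We apply it to the costs $c_A$. With slightly lighter tails, the criterion takes a simple form.

\begin{corollary}[Limit distribution under a tail condition]\label{cor:tail}
Suppose that $\mu,\nu\in\cP_{2p,p}$, or that one of them is in $\cP_{2p}$ and the other in $\cP_{2p+\epsilon}$ for some $\epsilon>0$. Then
\[
\sqrt n(T_n-T)\dconv\mathcal N+\frac12\int_{\{\Delta=0\}}|\Z|\,d\Lambda ,
\]
and the conditions of Theorem \ref{thm:main} hold if and only if $\Lambda(\Delta=0,\,w>0)=0$. For $p>1$, this means that for $\sigma$-a.e.\ $\theta$ the quantile functions of $\mu^\theta$ and $\nu^\theta$ have no common jump in $(0,1)$. This is the case if $\mu$ or $\nu$ has connected support.
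\end{corollary}

\begin{remark}[Comparison with \cite{GKRS,RBL}]
Corollary \ref{cor:tail} removes compactness, absolute continuity, and convexity from \cite[Theorem 1]{GKRS}. It also shows that no condition on the densities is needed in \cite{RBL}. One connected support suffices in both sampling settings, and it may belong to either measure. For $p>1$ and in the absence of common jumps, integrating out $t$ shows that, up to a constant, $\varphi(x)=\int\varphi^\theta(\theta^\top x)\,d\sigma(\theta)$, where $(\varphi^\theta)'(s)=p|s-y|^{p-1}\sign(s-y)$ and $y=F_\nu^{-1}(F_\mu(s;\theta);\theta)$. Thus $\varphi^\theta$ is the OT potential, and $v^2$ is the variance found in those papers.
\end{remark}

The integral defining $\cP_{2p,p}$ is familiar from bounds on $\E\Wp^p(\hat\mu_n,\mu)$ \cite[Chapter 7]{BL}. No weaker common bound on the two tails will do.

\begin{proposition}[Optimality of the tail condition]\label{prop:sharp}
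Let $\rho\in\cP_{2p}\setminus\cP_{2p,p}$ and $S(r)=\rho(\|x\|>r)$. There is a measure $\mu$ with a positive $C^\infty$ density such that, with $\nu$ the translate of $\mu$ by the first basis vector $e_1$:
\begin{enumerate}
\item[(i)] $\mu(\|x\|>r)\vee\nu(\|x\|>r)\le S(r)$ for all large $r$, so that $\mu,\nu\in\cP_{2p}$;
\item[(ii)] neither $\sqrt n(T_n-T)$ nor $\sqrt n\big(\MSW^p(\hat\mu_n,\nu_n)-\MSW^p(\mu,\nu)\big)$ is tight.
\end{enumerate}
\end{proposition}
One may take, for instance, $S(r)=r^{-2p}(\log r)^{-2}$ for large $r$.

\subsubsection{The null case}
When $\mu=\nu$ and $p>1$, the normal limit degenerates and a different scaling is needed. Let $Q_\theta$ be the quantile function of $\mu^\theta$. If $Q_\theta$ is locally absolutely continuous on $(0,1)$ for $\sigma$-a.e.\ $\theta$, put
\[
\mathsf J_p(\mu)=\int_{\sph}\int_0^1\big(u(1-u)\big)^{p/2}Q_\theta'(u)^p\,du\,d\sigma(\theta).
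\]
Otherwise put $\mathsf J_p(\mu)=\infty$. This is the functional of \cite[Chapter 5]{BL}, averaged over directions as in \cite{MBW}.

\begin{theorem}[Limit distribution under the null]\label{thm:null}
Let $1<p<\infty$ and $\mu=\nu\in\cP_p$. Then $\sqrt n\,\SW(\hat\mu_n,\nu_n)$ is tight if and only if $\mathsf J_p(\mu)<\infty$. In that case
\[
n^{p/2}\,T_n\dconv\int_{\sph}\int_0^1\big|\Z\big(\theta,Q_\theta(u),Q_\theta(u)\big)\big|^p\,Q_\theta'(u)^p\,du\,d\sigma(\theta).
\]
\end{theorem}

For $d=1$, this limit was known under additional continuity and monotonicity assumptions on the density \cite[Section 2.3]{survey}. A related characterization for the quantile process in $L^1$ is given in \cite{BK}.

\section{Max-sliced Wasserstein distances}\label{sec:max}

\subsection{Literature review}
For $p>1$, the limit theorems known to us assume compact supports \cite{GKRS,XNW,HMWM}. For $p=1$, those of \cite{GKRS,XH} require moments of order $4+\epsilon$ of the sampled measures.

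\subsection{Statistical analysis}
Let $\mathfrak S=\{\theta:\Wp(\mu^\theta,\nu^\theta)=\MSW(\mu,\nu)\}$ and
\[
\dot\Psi=\ell\,\Z+\tfrac12|\Z|\,\ind\{\Delta=0\}.
\]

\begin{theorem}[Limit distribution for $\MSW^p$]\label{thm:max}
Let $1\le p<\infty$ and $\mu,\nu\in\cP_{2p,p}$. Then $\sup_\theta\int|\dot\Psi(\theta,s,t)|\,d\m<\infty$ almost surely, and
\[
\sqrt n\big(\MSW^p(\hat\mu_n,\nu_n)-\MSW^p(\mu,\nu)\big)\dconv\sup_{\theta\in\mathfrak S}\int\dot\Psi(\theta,s,t)\,d\m(s,t).
\]
\end{theorem}

Proposition \ref{prop:sharp} shows that the tail condition is optimal. For $p=1$, the theorem lowers the two-sample requirement from $\cP_{4+\epsilon}$ to $\cP_{2,1}$. The proof dominates the scaled error in the integrand of Lemma \ref{lem:rep}, uniformly in $\theta$ and $n$, by an $\m$-integrable function. On bounded sets a semicontinuity argument then suffices, so the potentials need not be unique.

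\section{Concluding Remarks}\label{sec:conclusion}
This work reduced the CLT for the empirical average-sliced distance, together with efficiency and the bootstrap, to a deterministic condition on the projected distribution functions. Three questions are not settled here. First, when $\nu\notin\cP_{2p}$ we characterize the CLT with uniform integrability, but not convergence in distribution alone. Second, we give no null limit when $\mathsf J_p(\mu)=\infty$, which includes Gaussian $\mu$ for $p\ge2$. Third, for $p>1$ the limit in Theorem \ref{thm:max} vanishes when $\mu=\nu$, and we do not find the limit of $\sqrt n\,\MSW(\hat\mu_n,\mu)$.

\appendix

\section{Proofs for Section \ref{sec:background}}\label{app:A}

\subsection{Proof of Lemma \ref{lem:rep}}
Set $c_A(a,b)=\int_A\Psi(s,t;\ind\{a\le s\}-\ind\{b\le t\})\,d\m$. The integrand vanishes outside the square $[a\wedge b,a\vee b]^2$. In its interior, it equals $1$ on one side of the diagonal, $0$ on the other, and $1/2$ on the diagonal. By symmetry, $c_{\R^2}(a,b)$ is half the $\m$-measure of the square, namely $|a-b|^p$. The other properties of $c_A$ follow.

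For any coupling $(U,V)$ of $\mu^\theta$ and $\nu^\theta$, Jensen's inequality gives
\[
\E\,\Psi(s,t;\ind\{U\le s\}-\ind\{V\le t\})\ge\Psi(s,t;F-G).
\]
Under the monotone coupling, the difference of indicators is a.s.\ nonnegative or a.s.\ nonpositive, so equality holds. Now integrate over $A$. \qed

\subsection{Proof of Lemma \ref{lem:exp}}
Let $q_\mu(u)=\inf\{r\ge0:\mu(\|x\|>r)\le u\}$ and $q=q_\mu\vee q_\nu$. Then $q^p\in L^k(0,1)$ if $\mu,\nu\in\cP_{kp}$. Write $\bar a=a\wedge(1-a)$. Note that $1-F>u$ implies $s\le q_\mu(u)$, and $F>u$ implies $s\ge-q_\mu(u)$. The same holds for $G$, $t$, and $q_\nu$. By \eqref{eq:rect},
\begin{equation}\label{eq:wtail}
\Lambda(w>u)\lesssim\omega(u):=(q_\mu\wedge q_\nu)(u)\,q(u)^{p-1}\le q(u)^p .
\end{equation}
Hence $\int w\,d\Lambda<\infty$.

Suppose $\ell\ne0$ and $\bar F>u$, so that $|s|\le q(u)$. If $t>s$, then $\Delta\ge0$, whence $1-G>u$ and $t\le q(u)$. If $t<s$, then $\Delta\le0$, whence $G>u$ and $t\ge-q(u)$. Thus $\m(\ell\ne0,\bar F>u)\lesssim q(u)^p$ for each $\theta$.

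Fix $\theta$ and represent $\theta^\top X$ as $F_\mu^{-1}(U;\theta)$ with $U$ uniform on $(0,1)$. Since $|\ind\{U\le F\}-F|\le\bar F+\ind\{\bar F\ge\bar U\}$, we get
\[
\int|\ell|\,\big|\ind\{\theta^\top X\le s\}-F\big|\,d\m\lesssim\int_0^1q(u)^p\,du+q(\bar U/2)^p .
\]
If $\mu,\nu\in\cP_{kp}$, the right side has a finite $L^k$ norm that does not depend on $\theta$. Minkowski's inequality gives $\varphi^\star\in L^k(\mu)$ for $k=1,2$, and Fubini's theorem gives $\mu(\varphi)=0$. The claims for $\psi$ are symmetric. Finally, $\Psi(s,t;\Delta+\xi)-\Psi(s,t;\Delta)=\ell\xi+\rem(\Delta,\xi)$. Integrating this identity with $\xi=\Delta'-\Delta$ and using Lemma \ref{lem:rep} yields \eqref{eq:exp}. \qed

\section{Proofs for Section \ref{sec:avg}}\label{app:B}

\subsection{Preliminary results}
Write $\rem_n=\rem(\Delta,\Delta_n-\Delta)$, $R_n=\int\rem_n\,d\Lambda$, and $L_n=\hat\mu_n(\varphi)+\nu_n(\psi)$. By \eqref{eq:exp},
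\begin{equation}\label{eq:dec}
T_n-T=L_n+R_n,\qquad R_n\ge0,\qquad b_n=\sqrt n\,\E R_n .
\end{equation}
We will also use the elementary facts
\begin{equation}\label{eq:fn}
f_n\le\sqrt w,\qquad f_n\to\sqrt w\,\ind\{\Delta=0\}\quad\text{pointwise}.
\end{equation}

\begin{lemma}[Pointwise bounds on the remainder]\label{lem:point}
Fix $z$.
\begin{enumerate}
\item[(i)] Let $F',G'$ be independent $[0,1]$-valued variables with means $F,G$ and variances at most $2F(1-F)/n$ and $2G(1-G)/n$. Then $\sqrt n\,\E\,\rem(\Delta,F'-G'-\Delta)\lesssim f_n$.
\item[(ii)] If $z\in E_n:=\{60n|\Delta|\le1+\sqrt{nw}\}$, then $\E\,\rem_n\ge\dfrac{w}{20(1+\sqrt{nw})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi=F'-G'-\Delta$, which is centered, put $e=\E\,\rem(\Delta,\xi)=\frac12(\E|F'-G'|-|\Delta|)$. Then $e=\E(G'-F')_+$ if $\Delta\ge0$, and $e=\E(F'-G')_+$ if $\Delta\le0$.

\textbf{Part (i).} The claim is invariant under exchanging $F$ and $G$ and under $(F,G)\mapsto(1-G,1-F)$. We may thus assume $\Delta\ge0$ and $w=G$. Then $e\le\E G'=w$. We use below that $(x-a)_+\le x^2/(4a)$ for $a>0$.

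If $\Delta\le w$, then $F\le2w$ and $\E\xi^2\le6w/n$. Hence
\[
e\le\E(|\xi|-\Delta)_+\le\min\big\{\sqrt{6w/n},\ 3w/(2n\Delta)\big\}.
\]
Together with $e\le w$, this proves the claim.

If $\Delta>w$, then $F\le2\Delta$. We have
\[
(G'-F')_+\le(G'-G-\Delta/2)_++G'\,\ind\{F'<F-\Delta/2\}.
\]
By independence and Chebyshev's inequality, $e\le w/(n\Delta)+8wF/(n\Delta^2)\le17w/(n\Delta)$. Since $e\le w$ and $1+\sqrt{nw}+n\Delta\le2(1+n\Delta)$, the claim follows.

\textbf{Part (ii).} Here $nF'$ is binomial, and by Jensen's inequality we may replace $G'$ by the constant $G$. Passing to $(1-F,1-G)$ if necessary, assume $w=F\wedge G$.

Suppose $nw\le1/4$. Then $F\vee G\le1/(2n)$. If $G\le F$, then $e\ge G\,\Prob(F'=0)\ge w/2$. If $F<G$, then $(F'-G)_+\ge F'/2$ because $F'\notin(0,1/n)$, so again $e\ge w/2$.

Suppose $nw>1/4$. The variable $N=n(F'-F)$ has variance $V\ge nw/2>1/8$, and $\E N^4\le V+3V^2\le11V^2$. H\"older's inequality gives $\E|N|\ge V^{3/2}(\E N^4)^{-1/2}\ge\sqrt{nw}/5$. Also $|\Delta|\le\sqrt{w/n}/20$ on $E_n$. Therefore $e\ge\E|N|/(2n)-|\Delta|\ge\sqrt{w/n}/20$.
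\end{proof}

\begin{lemma}[Variance bound]\label{lem:ES}
Let $c$ be one of the costs $c_A$ or the cost $|a-b|^p-|a|^p$, and suppose $|c(a,b)|\le g_1(a)+g_2(b)$ with $g_1,g_2\ge0$. Let $C_n(\theta)$ be the OT cost for $c$ between $\hat\mu_n^\theta$ and $\nu_n^\theta$. Then
\[
n\Var\Big(\int C_n\,d\sigma\Big)\lesssim\sup_\theta\big[\E g_1(\theta^\top X_1)^2+\E g_2(\theta^\top Y_1)^2\big].
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to treat a fixed $\theta$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function $C$ of independent variables by $\sum_i\E(C^{(i)}-C)_+^2$, where $C^{(i)}$ is obtained by resampling the $i$th variable.

Let $a_i=\theta^\top X_i$. Write the monotone coupling, which is optimal, as $n^{-1}\sum_i\delta_{a_i}\otimes\kappa_i$ with $n^{-1}\sum_i\kappa_i=\nu_n^\theta$. If $a_i$ is replaced by an independent copy $a'$, keeping the $\kappa_i$ gives a feasible coupling. So $C_n$ increases by at most $n^{-1}[g_1(a')+g_1(a_i)+2\kappa_i(g_2)]$. The squares of these bounds have total expectation at most $n^{-1}[6\E g_1(a_1)^2+12\E g_2(\theta^\top Y_1)^2]$. If $\tau=1$, the $Y_i$ are handled in the same way.
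\end{proof}

\subsection{Proof of Proposition \ref{prop:bias}}
The bounds $0\le b_n\lesssim\B_n$ follow from \eqref{eq:dec} and Lemma \ref{lem:point}(i). Since $f_n\le2f_{4^k}$, it remains to bound $f_{4^k}$.

Fix $z$. If $z$ lies in none of the sets $E_{4^j}$, $0\le j\le k$, then $60|\Delta|>1$ and $f_{4^k}\le60\cdot2^{-k}w$. Otherwise, let $j\le k$ be the largest index with $z\in E_{4^j}$. If $j=k$, Lemma \ref{lem:point}(ii) gives $f_{4^k}\le20\cdot2^k\,\E\,\rem_{4^k}$. If $j<k$, then $60\cdot4^{j+1}|\Delta|>1+2^j\sqrt w$, and the same lemma gives
\[
f_{4^k}\le\frac{w}{2^k|\Delta|}\le\frac{240\cdot4^j\,w}{2^k(1+2^j\sqrt w)}\le4800\cdot2^{j-k}\cdot2^j\,\E\,\rem_{4^j}.
\]
In all cases $f_{4^k}\lesssim2^{-k}w+\sum_{j\le k}2^{j-k}\,2^j\,\E\,\rem_{4^j}$. Integrate with respect to $\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{Equivalence.} Under (b), Proposition \ref{prop:bias} gives $\sqrt nR_n\to0$ in $L^1$. Also, $\sqrt nL_n$ is bounded in $L^2$ and converges to $N(0,v^2)$. This proves (a).

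Under (a), $b_n\to0$. Hence $\B_n\to0$, and $\sqrt nR_n\to0$ in $L^1$ because $R_n\ge0$. It follows that $n^{-1/2}\sum_i(\varphi(X_i)+\tau\psi(Y_i))$ converges in distribution. By the converse to the CLT \cite[Section 10.1]{LT}, the summands have finite variance. Since $X_i$ and $Y_i$ are independent, $v^2<\infty$.

\textbf{Bootstrap.} Apply \eqref{eq:exp} to $(\hat\mu_n^B,\nu_n^B)$ to write $T_n^B-T=L_n^B+R_n^B$. Unconditionally, $F_{\hat\mu_n^B}(s;\theta)$ has mean $F$ and variance $(2-1/n)F(1-F)/n$, and it is independent of $F_{\nu_n^B}(t;\theta)$. Lemma \ref{lem:point}(i) thus gives $\sqrt n\,\E R_n^B\lesssim\B_n\to0$. Consequently
\[
\sqrt n(T_n^B-T_n)-\sqrt n(L_n^B-L_n)\to0\quad\text{in }L^1,
\]
and hence in $\Prob^B$-probability, in probability. The bootstrap CLT for means with finite variance \cite[Theorem 2.1]{BF} shows that the conditional law of $\sqrt n(L_n^B-L_n)$ converges to $N(0,v^2)$. The distribution functions converge uniformly because the limit is continuous.

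\textbf{Efficiency.} By \eqref{eq:fn} and Fatou's lemma, $\B_n\to0$ forces $\Lambda(\Delta=0,w>0)=0$. Let $h_1,h_2$ be bounded by $K$ and centered under $\mu,\nu$, with $h_2=0$ if $\tau=0$. Take $\mu'=(1+\epsilon h_1)\mu$ and $\nu'=(1+\epsilon h_2)\nu$ with $0<\epsilon K\le1/2$. Then $\xi=\Delta'-\Delta$ satisfies
\[
|\xi|\le\epsilon K(\bar F+\bar G)\le\epsilon K(2w+|\Delta|).
\]
Since $\rem(\Delta,\xi)\le|\xi|\ind\{|\xi|\ge|\Delta|\}$, it follows that $\rem(\Delta,\xi)\le4\epsilon Kw\,\ind\{|\Delta|\le4\epsilon Kw\}$. By dominated convergence, the remainder in \eqref{eq:exp} is $o(\epsilon)$. The derivative of $\SW^p$ along this submodel is therefore $\mu(\varphi h_1)+\nu(\psi h_2)$. The efficiency bound \cite[Lemma 25.19]{vdV} is the supremum of its square subject to $\mu(h_1^2)+\nu(h_2^2)=1$. Bounded functions are dense in $L^2$, so this supremum equals $v^2$. \qed

\begin{example}[Uniform integrability cannot be deleted]\label{ex:ui}\normalfont
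Take $d=p=1$ and $\tau=0$. For $k\ge1$ let $v_k=2^{-2^{k+1}}$, $u_k=2^{-k}v_k$, and $l_k=2^{-k}/v_k$. Partition $[0,\infty)$ into consecutive intervals $I_1,J_1,I_2,J_2,\dots$, closed on the left, with $|I_k|=|J_k|=l_k$. Define $\mu,\nu\in\cP_1$ on $[0,\infty)$ by $1-F_\mu=u_k$ on $I_k\cup J_k$, $1-F_\nu=v_k$ on $I_k$, and $1-F_\nu=v_{k+1}$ on $J_k$. If $\hat u_k$ is the empirical counterpart of $u_k$, then
\[
T_n-T=2\sum_kl_k(\hat u_k-v_k)_++2\sum_kl_k(v_{k+1}-\hat u_k)_+ .
\]
Each probability $\Prob(\hat u_k>v_k)$ is at most $2^{-k}$ and tends to $0$. So the first sum vanishes with probability tending to one. Since $v_{k+1}\le u_k/2$, Chebyshev's inequality gives
\[
\sqrt n\,l_k\,\E(v_{k+1}-\hat u_k)_+\le l_kv_{k+1}\min\{\sqrt n,4/(\sqrt nu_k)\}\le2\sqrt{v_k}.
\]
By dominated convergence, $\sqrt n(T_n-T)\to0$ in probability. Yet for $n=1/(2v_k)$ we have $b_n\ge\sqrt n\,l_ku_k=4^{-k}(2v_k)^{-1/2}\to\infty$, so $\B_n$ is unbounded.
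\end{example}

\subsection{Proof of Theorem \ref{thm:2p}}
\textbf{Necessity of the moment.} Suppose that $\sqrt n(T_n-T)$ is tight but $\mu\notin\cP_{2p}$. Let $\zeta=\|X_1\|^p$ and $V(M)=\E[\zeta^2\ind\{\zeta\le M\}]$, so that $V(M)\to\infty$.

There is a sequence $M\to\infty$ along which $M^2\Prob(\zeta>M)\le8V(M)$. Indeed, otherwise $\Prob(\zeta>M)>2\Prob(M/2<\zeta\le M)$ for all large $M$. Then $\Prob(\zeta>M)\ge\frac23\Prob(\zeta>M/2)>0$, which contradicts $\E\zeta<\infty$.

Along this sequence, write $V=V(M)$ and take $n=\lceil M^2/V\rceil$. Then $n\to\infty$ because $V\le M\E\zeta$, and $n\Prob(\zeta>M)\le9$. The event $\{\max_{i\le n}\|X_i\|^p\le M\}$ thus has probability bounded away from zero. Let $\Prob'$ be the probability conditional on it. Under $\Prob'$ the $X_i$ are still i.i.d., and $\sqrt{n/V}\,(T_n-T)\to0$ in probability.

Write $T_n=\kappa\,n^{-1}\sum_i\|X_i\|^p+\int C_n\,d\sigma$, where $\kappa=\int|\theta_1|^pd\sigma>0$ and $C_n$ is the OT cost for $c(a,b)=|a-b|^p-|a|^p$. For each $\eta>0$ there is $C_\eta$ with $|c(a,b)|\le\eta|a|^p+C_\eta|b|^p$. Lemma \ref{lem:ES} and $\nu\in\cP_{2p}$ then give $n\Var'(\int C_n\,d\sigma)=o(V)$. Hence
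\[
S_n=(nV)^{-1/2}\sum_i\big(\|X_i\|^p-\E'\zeta\big)
\]
differs from a deterministic sequence by a term that tends to $0$ in probability. If $\tilde S_n$ is an independent copy, then $S_n-\tilde S_n\to0$ in probability. But $\E'S_n^4\lesssim1+M^2/(nV)\le2$, so this convergence holds in $L^2$. This contradicts $\Var'(S_n)\to1$.

\textbf{Parts (i) and (ii).} Let now $\mu,\nu\in\cP_{2p}$. Then $v^2<\infty$ by Lemma \ref{lem:exp}, and $n\Var(T_n)$ is bounded by Lemma \ref{lem:ES}. So $\sqrt n(T_n-T)$ is tight if and only if $b_n$ is bounded, in which case it is bounded in $L^2$ and hence uniformly integrable. Both parts follow from Proposition \ref{prop:bias} and Theorem \ref{thm:main}.

\textbf{Part (iii).} Let $T_n^A=\int_{\sph\times A}\Psi(s,t;\Delta_n)\,d\Lambda$. If $A\cap K_M=\emptyset$, then $c_A(a,b)\le2^p(|a|^p\ind\{|a|>M\}+|b|^p\ind\{|b|>M\})$. By Lemmas \ref{lem:rep} and \ref{lem:ES},
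\begin{equation}\label{eq:tailvar}
n\Var(T_n^A)\lesssim\eta_M:=\int_{\|x\|>M}\|x\|^{2p}\,d(\mu+\nu)\to0\qquad(M\to\infty).
\end{equation}
For bounded $A$, the variable $\sqrt n\,T_n^A$ equals a constant plus
\[
\int_{\sph\times A}\big(\ell\,\Z_n+\tfrac12|\Z_n|\ind\{\Delta=0\}\big)d\Lambda+\int_{\sph\times A}\sqrt n\,\rem_n\ind\{\Delta\ne0\}\,d\Lambda .
\]
The second term tends to $0$ in $L^1$, by Lemma \ref{lem:point}(i) and \eqref{eq:fn}. The first is a Lipschitz function of $\Z_n$ and is bounded in $L^2$, so it converges in distribution together with its mean. Hence
\[
\sqrt n\big(T_n^{K_M}-\E T_n^{K_M}\big)\dconv\Xi_M:=\mathcal N_M+\mathcal R_M .
\]
Taking instead $A=K_{M'}\setminus K_M$ and using \eqref{eq:tailvar} with Fatou's lemma gives $\E(\Xi_{M'}-\Xi_M)^2\lesssim\eta_M$ for $M'>M$. So $\Xi_M$ has an $L^2$ limit $\Xi$. By \eqref{eq:tailvar} with $A=K_M^c$ and \cite[Theorem 3.2]{Bil}, $\sqrt n(T_n-\E T_n)\dconv\Xi$.

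Finally, define $\varphi_M,\psi_M$ with $\Lambda_M$ in place of $\Lambda$. They converge in $L^2$ to $\varphi,\psi$, being dominated by $\varphi^\star,\psi^\star$. The variables $\mathcal N_M$ are jointly Gaussian and centered, with
\[
\E[\mathcal N_M\mathcal N_{M'}]=\mu(\varphi_M\varphi_{M'})+\tau\nu(\psi_M\psi_{M'})\to v^2 .
\]
Thus $\mathcal N_M\to\mathcal N\sim N(0,v^2)$ and $\mathcal R_M\to\Xi-\mathcal N$ in $L^2$. \qed

\subsection{Proof of Corollary \ref{cor:tail}}
By \eqref{eq:wtail}, $\int\sqrt w\,d\Lambda\lesssim\int_0^1\omega(u)u^{-1/2}du$. This is finite under the first hypothesis, because $\omega\le q_\mu^p+q_\nu^p$ and
\[
\int_0^1q_\mu(u)^pu^{-1/2}\,du=2p\int_0^\infty r^{p-1}\sqrt{\mu(\|x\|>r)}\,dr .
\]
It is finite under the second, because $\omega(u)=O(u^{-\beta})$ with $\beta=\frac1{2p+\epsilon}+\frac{p-1}{2p}<\frac12$. By \eqref{eq:fn}, Lemma \ref{lem:point}(i), and dominated convergence,
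\[
\B_n\to\int_{\{\Delta=0\}}\sqrt w\,d\Lambda,\qquad b_n\to\frac12\int_{\{\Delta=0\}}\E|\Z|\,d\Lambda<\infty .
\]
Theorem \ref{thm:2p} now gives the limit and the criterion.

For $p>1$, $\m$ is equivalent to Lebesgue measure. For fixed $\theta$, the set $\{\Delta=0,w>0\}$ has area $\sum_{0<u<1}|\{s:F=u\}|\,|\{t:G=u\}|$, and the two factors are the jumps of the quantile functions at $u$. If a measure has connected support, each of its projections is supported on an interval and so has a continuous quantile function. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Let $u_k=S(4^{k+1})>0$. By assumption $\sum_k4^{kp}\sqrt{u_k}=\infty$. Choose $N(k)\ge k$ with $\sum_{j=k}^{N(k)}4^{jp}\sqrt{u_j}\ge k$, and set $n_k=\lceil2/u_{N(k)}\rceil$. Let $\lambda$ be a probability measure with a positive $C^\infty$ density such that $\lambda(\|x\|>4^{k-1})\le1/n_k$ for all $k\ge3$. A mixture of smooth densities on overlapping spherical shells, with rapidly decreasing weights, will do.

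Let $R$ take values in $\{0,4,4^2,\dots\}$ with $\Prob(R\ge4^k)=u_k$ for $k\ge1$. Let $W$ be independent of $R$, with a smooth density supported in the unit ball. Define $\mu$ as the average of $\lambda$ and the law of $Re_1+W$. Both $\mu$ and $\nu$ give mass at most $u_k=S(4^{k+1})$ to $\{\|x\|>4^{k-1}+2\}$ for $k\ge3$. This proves (i).

Let $\theta_1\ge3/4$ and $s,t\in I_j:=[4^j/3,\,2\cdot4^j/3]$ with $j\ge3$. The events $\{\theta^\top(Re_1+W)>s\}$ and $\{\theta^\top(Re_1+W+e_1)>t\}$ both equal $\{R\ge4^j\}$. Hence $1-F$ and $1-G$ both lie between $u_j/2$ and $u_j/2+\lambda(\|x\|>4^{j-1})$. For $k$ large and $k\le j\le N(k)$, it follows that $w\ge u_j/2\ge1/n_k$ and $|\Delta|\le1/n_k$. Thus $f_{n_k}\ge\sqrt w/3$ at these points. Since $\m(I_j^2)=2(4^j/3)^p$ and $\sigma(\theta_1\ge3/4)>0$,
\[
\B_{n_k}\gtrsim\sum_{j=k}^{N(k)}4^{jp}\sqrt{u_j}\ge k .
\]
By Theorem \ref{thm:2p}(i), $\sqrt n(T_n-T)$ is not tight.

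The same computation applies to the measures $\mu^{e_1},\nu^{e_1}$ on the line. By Proposition \ref{prop:bias} and Lemma \ref{lem:ES}, $\sqrt n(\Wp^p(\hat\mu_n^{e_1},\nu_n^{e_1})-1)$ has bounded variance, and its mean tends to $+\infty$ along a subsequence. As $\MSW(\mu,\nu)=1$, this variable is a lower bound for the max-sliced statistic, which is therefore not tight. \qed

\subsection{Proof of Theorem \ref{thm:null}}
For a fixed $\theta$, enlarge the probability space so that $\theta^\top X_i=Q_\theta(U_i)$ with $U_i$ i.i.d.\ uniform. Let $\Gamma_n$ be the empirical distribution function of the $U_i$, and let $\alpha_n(u)=\sqrt n(\Gamma_n(u)-u)$. The quantile function of $\hat\mu_n^\theta$ is $\hat Q_\theta=Q_\theta\circ\Gamma_n^{-1}$. Recall that $\Wp$ on the line is the $L^p(0,1)$ distance between quantile functions.

\textbf{Sufficiency.} Define
\[
\|g\|_*^p=\int_0^1(u(1-u))^{p/2}|g(u)|^p\,du,\qquad\mathcal I_ng(u)=\sqrt n\int_u^{\Gamma_n^{-1}(u)}g ,
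\]
so that $\sqrt n(\hat Q_\theta-Q_\theta)=\mathcal I_nQ_\theta'$ for a.e.\ $\theta$. By \cite[Theorem 5.3]{BL}, a law $\beta$ with a locally absolutely continuous quantile function $Q$ satisfies $\E\Wp^p(\hat\beta_n,\beta)\le(5p/\sqrt{n+2})^p\|Q'\|_*^p$. Taking $Q'=|g|$ gives
\begin{equation}\label{eq:BL}
\E\|\mathcal I_ng\|_p^p\le(5p)^p\|g\|_*^p .
\end{equation}

If $g$ is continuous with compact support in $(0,1)$, then $\E\|\mathcal I_ng+g\alpha_n\|_p^p\to0$. Indeed, $\sqrt n(\Gamma_n^{-1}(u)-u)+\alpha_n(u)\to0$ uniformly in probability, and $\|\alpha_n\|_\infty=\sqrt n\sup_u|\Gamma_n^{-1}(u)-u|$ has bounded moments of all orders. For $g$ supported in $[\epsilon/2,1-\epsilon/2]$, we also have $\E\|g\alpha_n\|_p^p\le C_\epsilon\|g\|_*^p$. By \eqref{eq:BL} and density, the convergence extends to $g_\epsilon=Q_\theta'\ind_{[\epsilon,1-\epsilon]}$, with the expectation bounded by $C_\epsilon'\|Q_\theta'\|_*^p$. Dominated convergence in $\theta$ and another use of \eqref{eq:BL} yield
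\[
\limsup_n\int\E\big\|\sqrt n(\hat Q_\theta-Q_\theta)+g_\epsilon\alpha_n\big\|_p^p\,d\sigma\lesssim\int\|Q_\theta'-g_\epsilon\|_*^p\,d\sigma .
\]
The right side tends to $0$ as $\epsilon\downarrow0$.

Where $Q_\theta'(u)>0$, we have $F_\mu(Q_\theta(u);\theta)=u$ and $\alpha_n(u)=\sqrt n(F_{\hat\mu_n}-F_\mu)(Q_\theta(u);\theta)$. If $\tau=1$, treat the second sample likewise. Then $\sqrt n\,\SW(\hat\mu_n,\nu_n)$ is approximated by
\[
\Big[\int_{\sph}\int_\epsilon^{1-\epsilon}|\Z_n(\theta,Q_\theta(u),Q_\theta(u))|^p\,Q_\theta'(u)^p\,du\,d\sigma\Big]^{1/p},
\]
with an error that vanishes in $L^p$ as $n\to\infty$ and then $\epsilon\downarrow0$. This is a continuous function of $\Z_n$. The $p$th power of its limit increases, as $\epsilon\downarrow0$, to the variable in the theorem, whose mean is $\lesssim\mathsf J_p(\mu)$. Conclude by \cite[Theorem 3.2]{Bil}.

\textbf{Necessity.} Choose $K$ with $\Prob(n^{p/2}T_n\ge K)<1/40$ for all $n$. Fix $\epsilon\in(0,1/2)$, let $h_n(u)=\sqrt{u(1-u)/n}$, and for large $n$ set
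\[
a_n=n^{p/2}\int_{\sph}\int_\epsilon^{1-\epsilon}\big(Q_\theta(u+h_n(u))-Q_\theta(u)\big)^p\,du\,d\sigma<\infty .
\]
Consider the event that $\hat Q_\theta(u)\ge Q_\theta(u+h_n(u))$ and that the $u$-quantile of $\nu_n^\theta$ is at most $Q_\theta(u)$. Uniformly in $u\in[\epsilon,1-\epsilon]$, the Berry--Esseen theorem gives $\Prob(\Gamma_n^{-1}(u)\ge u+h_n(u))\to\Prob(N(0,1)\ge1)>0.15$ and $\Prob(\Gamma_n^{-1}(u)\le u)\to1/2$. So for large $n$ the event has probability at least $1/20$, for all $\theta$ and all such $u$.

Inserting its indicator into the integral defining $a_n$ gives a variable $A_n\le n^{p/2}T_n$ with $0\le A_n\le a_n$ and $\E A_n\ge a_n/20$. Hence $\Prob(A_n\ge a_n/40)\ge1/40$, and so $a_n\le40K$ for all large $n$.

We have $h_n\ge\epsilon/\sqrt n$ on $[\epsilon,1-\epsilon]$. By Fatou's lemma, for a.e.\ $\theta$ the difference quotients of $Q_\theta$ with step $\epsilon/\sqrt n$ are bounded in $L^p(\epsilon,1-\epsilon)$ along a subsequence. Since $p>1$, the distributional derivative of $Q_\theta$ lies in $L^p(\epsilon,1-\epsilon)$, and the monotone function $Q_\theta$ is absolutely continuous there. Applying Fatou's lemma once more to $a_n$ and letting $\epsilon\downarrow0$ gives $\mathsf J_p(\mu)\le40K$. \qed

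\section{Proof for Section \ref{sec:max}}\label{app:C}

\subsection{Preliminary results}
Let $\mathcal H$ be a countable family of open or closed half-spaces contained in a Borel set $E$, and let $\mathbb G_n=\sqrt n(\hat\mu_n-\mu)$. We use two maximal inequalities for Vapnik--Chervonenkis classes, applied with envelope $\ind_E$. By \cite[Theorem 2.14.1]{vdVW},
\begin{equation}\label{eq:global}
\E\sup_{H\in\mathcal H}|\mathbb G_n(H)|\lesssim\sqrt{\mu(E)} .
\end{equation}
By \cite[Corollary 5.1]{CCK}, if $0<b\le\mu(E)$ and $L=\log(e\mu(E)/b)$, then
\begin{equation}\label{eq:local}
\E\sup_{H\in\mathcal H:\,\mu(H)\le b}|\mathbb G_n(H)|\lesssim\sqrt{bL}+L/\sqrt n .
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:min}
|x'\wedge a-x\wedge a|\le|x'-x|\min\{1,a/x\},\qquad x,x'\ge0,\ a>0 .
\end{equation}
Put $\gamma=1/(4p)$.

\begin{lemma}[Truncated masses]\label{lem:trunc}
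If $a>0$ and $a\vee\mu(E)\le a_0$, then
\[
\sqrt n\,\E\sup_{H\in\mathcal H}|\hat\mu_n(H)\wedge a-\mu(H)\wedge a|\lesssim a^{1/2-\gamma}a_0^\gamma .
\]
\end{lemma}

\begin{proof}
If $na\le1$, the left side is at most $\sqrt n\,a\le\sqrt a$. Let $na>1$. By \eqref{eq:min}, the left side is at most $\sum_{k\ge0}2^{1-k}\,\E\sup_{\mu(H)\le2^ka}|\mathbb G_n(H)|$. Each expectation is $\lesssim\sqrt{2^ka}\,\log(ea_0/a)$, by \eqref{eq:local} if $2^ka\le\mu(E)$ and by \eqref{eq:global} otherwise. Sum over $k$ and use $\log(ex)\lesssim x^\gamma$ for $x\ge1$.
\end{proof}

Let $D_n=\sqrt n\big(\Psi(s,t;\Delta_n)-\Psi(s,t;\Delta)\big)$, and fix a countable dense set $\Theta\subset\sph$.

\begin{lemma}[Domination]\label{lem:dom}
If $\mu,\nu\in\cP_{2p,p}$, there is an $\m$-integrable function $g$ such that $\E\sup_{\theta\in\Theta}|D_n(\theta,s,t)|\le g(s,t)$ for all $n,s,t$.
\end{lemma}

\begin{proof}
Let $S(r)=(\mu+\nu)(\|x\|\ge r)$. We show that for $|s|\le|t|$,
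\begin{equation}\label{eq:dom}
\E\sup_{\theta\in\Theta}|D_n|\lesssim S(|t|)^{1/2-\gamma}S(|s|)^\gamma .
\end{equation}
The region $|t|\le|s|$ is treated by exchanging the roles of the two measures. Put $a=S(|t|)$. If $s=t$, then $|D_n|\le|\Z_n|$, and \eqref{eq:global} with $E=\{\|x\|\ge|t|\}$ gives the bound $\sqrt a$.

Let $s\ne t$. Set $H_r=\{\theta^\top x>r\}$ if $t>0$, and $H_r=\{\theta^\top x\le r\}$ if $t<0$. In both cases $H_t\subset\{\|x\|\ge|t|\}$ and $\Psi(s,t;\Delta)=(\nu(H_t)-\mu(H_s))_+$, and likewise for $\Delta_n$. If $a=0$, then $D_n=0$ a.s. Otherwise, since $\nu(H_t)\le a$,
\[
|D_n|\le\sqrt n\,|\nu_n(H_t)-\nu(H_t)|+\sqrt n\,|\hat\mu_n(H_s)\wedge a-\mu(H_s)\wedge a| .
\]
The first term contributes $\lesssim\sqrt a$ by \eqref{eq:global}. For the second, the set $E=\{\|x\|\ge|s|\}$ contains either $H_s$ for every $\theta$ or $H_s^c$ for every $\theta$.
\begin{itemize}
\item If it contains $H_s$, apply Lemma \ref{lem:trunc} with $a_0=S(|s|)$.
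\item If it contains $H_s^c$ and $S(|s|)\ge1/2$, apply Lemma \ref{lem:trunc} with $\R^d$ in place of $E$ and $a_0=2S(|s|)$.
\item If it contains $H_s^c$ and $S(|s|)<1/2$, then $\mu(H_s)>1/2$. By \eqref{eq:min} and \eqref{eq:global}, the contribution is $\lesssim a\le\sqrt a$.
\end{itemize}
As $a\le S(|s|)$, this proves \eqref{eq:dom}.

It remains to integrate. Let $B_0=[0,1)$, $B_i=[2^{i-1},2^i)$ for $i\ge1$, and $\beta_i=2^{ip}\sup_{B_i}\sqrt S$. The tail condition gives $\sum_i\beta_i<\infty$. For $i\le j$, the block $\{|s|\in B_i,|t|\in B_j\}$ has $\m$-measure $\lesssim2^{i+j(p-1)}$ by \eqref{eq:rect}. The integral of the right side of \eqref{eq:dom} over it is therefore
\[
\lesssim2^{(i-j)(1-2p\gamma)}\beta_j^{1-2\gamma}\beta_i^{2\gamma}\le2^{(i-j)/2}(\beta_i+\beta_j).
\]
This is summable over $i\le j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
By the almost sure representation theorem \cite[Theorem 1.10.4]{vdVW}, we may assume that $\Z_n\to\Z$ uniformly, almost surely. Note that
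\begin{equation}\label{eq:Dn}
D_n=\tfrac12\sign(t-s)\,\Z_n+\tfrac12\sqrt n\big(|\Delta+\Z_n/\sqrt n|-|\Delta|\big).
\end{equation}
Thus $|D_n|\le|\Z_n|$ and $D_n\to\dot\Psi$ pointwise.

For each $\theta_0$ and each probability measure $\rho$, the map $\theta\mapsto F_\rho(s;\theta)$ is continuous at $\theta_0$ unless $s$ is an atom of $\rho^{\theta_0}$. The same holds for $\mathsf G_\mu$ and $\mathsf G_\nu'$, with $\rho=\mu$ and $\rho=\nu$. Horizontal and vertical lines are $\m$-null. So for every $\theta_0$, the functions $\Delta$, $\Delta_n$, and $\Z$ are continuous in $\theta$ at $\theta_0$ for $\m$-a.e.\ $(s,t)$.

\textbf{Step 1 (tails).} Let
\[
\mathcal E_n(M)=\sup_\theta\int_{K_M^c}|D_n|\,d\m,\qquad\mathcal E(M)=\sup_\theta\int_{K_M^c}|\dot\Psi|\,d\m .
\]
By Fatou's lemma, the first integral is lower semicontinuous in $\theta$, so its supremum may be taken over $\Theta$. Lemma \ref{lem:dom} gives $\E\,\mathcal E_n(M)\le\int_{K_M^c}g\,d\m$. Fatou's lemma also gives $\mathcal E(M)\le\liminf_n\mathcal E_n(M)$, so $\E\,\mathcal E(M)$ obeys the same bound. This bound tends to $0$ as $M\to\infty$. Since $\dot\Psi$ is bounded, the first assertion of the theorem follows.

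\textbf{Step 2 (bounded sets).} Let $\delta(\theta)=\MSW^p(\mu,\nu)-\Wp^p(\mu^\theta,\nu^\theta)$, a nonnegative continuous function with zero set $\mathfrak S$. Define
\[
\mathcal U_n^M=\sup_\theta\Big\{\int_{K_M}D_n\,d\m-\sqrt n\,\delta(\theta)\Big\},\qquad\mathcal U^M=\sup_{\theta\in\mathfrak S}\int_{K_M}\dot\Psi\,d\m .
\]
We claim that $\mathcal U_n^M\to\mathcal U^M$ almost surely. Dominated convergence at each fixed $\theta\in\mathfrak S$ gives $\liminf_n\mathcal U_n^M\ge\mathcal U^M$.

For the reverse bound, let $\theta_n$ attain $\mathcal U_n^M$ within $1/n$. Pass to a subsequence that realizes $\limsup_n\mathcal U_n^M$ and along which $\theta_n\to\theta_0$. The integrals are uniformly bounded, so $\sqrt n\,\delta(\theta_n)$ is bounded and $\theta_0\in\mathfrak S$. For $\m$-a.e.\ $(s,t)$, we have $\Delta(\theta_n,s,t)\to\Delta(\theta_0,s,t)$ and $\Z_n(\theta_n,s,t)\to\Z(\theta_0,s,t)$. If $\Delta(\theta_0,s,t)\ne0$, the last term of \eqref{eq:Dn} at $\theta_n$ converges to $\frac12\sign(\Delta)\Z$ evaluated at $\theta_0$. In any case it is at most $\frac12|\Z_n|$. Hence $\limsup_nD_n(\theta_n,s,t)\le\dot\Psi(\theta_0,s,t)$, and the reverse Fatou lemma gives $\limsup_n\mathcal U_n^M\le\mathcal U^M$.

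\textbf{Step 3 (conclusion).} Define $\mathcal U_n$ and $\mathcal U$ in the same way with $\R^2$ in place of $K_M$. By Lemma \ref{lem:rep}, these are the statistic and the limit in the theorem. Since
\[
|\mathcal U_n-\mathcal U|\le\mathcal E_n(M)+|\mathcal U_n^M-\mathcal U^M|+\mathcal E(M),
\]
Steps 1 and 2 show that $\mathcal U_n\to\mathcal U$ in probability. \qed

\end{document}
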